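\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Op}{\operatorname{Op}}

\begin{document}
\title{Exact Solutions with a Prescribed Dispersionless Limit for an Integrable Generalized Heisenberg Ferromagnet Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dispersionless limit of the Gerdjikov--Mikhailov--Valchev equation, called the M-CIII equation, has so far been derived only formally. We prove that every smooth bounded solution of it with bounded gradient is a strong limit of exact solutions, on any compact space-time rectangle where the characteristic speeds are distinct. Neither analyticity, smallness nor hyperbolicity is assumed, and the time interval may be arbitrarily long. This holds although all the underlying plane waves are unstable.
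\end{abstract}

\section{Introduction}

The basic integrable spin system is the Heisenberg ferromagnet equation (HFE) \cite{L,T}
\begin{equation}
{\bf A}_t={\bf A}\wedge{\bf A}_{xx},\qquad {\bf A}^2=1 .
\end{equation}
Among its integrable generalizations is the Gerdjikov--Mikhailov--Valchev equation (GMVE), which has a Hermitian and a pseudo-Hermitian form \cite{GMV,YV}. Myrzakulova, Nugmanova, Yesmakhanova and Myrzakulov \cite{MNYM} found its dispersionless limit, the M-CIII equation, together with a Lax representation (LR). They obtained it by discarding the dispersive terms. This leaves open whether a given solution of the M-CIII equation describes any solution of the GMVE. We know of no convergence theorem for this limit.

For scalar Schr\"odinger equations such limits are justified in two ways. Energy estimates apply to smooth data in stable regimes \cite{Gr,DLT}. Analytic norms need no stability, but they require analytic data and give a short time \cite{Ge,CG}. Neither method reaches a general smooth solution of the M-CIII equation, because the plane waves of the GMVE are unstable even where the limit is hyperbolic. Instabilities at finite wave number are known for long wave--short wave systems \cite{CDLS} and for the Manakov system, whose dispersionless limit was recently studied in \cite{AB}.

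In this paper we construct exact solutions of the GMVE with a prescribed smooth dispersionless limit. We replace stability of the linearized equation by its solvability on compact sets, in the spirit of Duistermaat and H\"ormander \cite{DH}. Solvability requires that no ray be trapped, and we deduce this from the dispersionless LR. The analytic tools are borrowed: semiclassical measures, used as in \cite{Bu}, Calder\'on's Carleman estimate \cite{Ca}, and local smoothing, used as in \cite{KPV}.

Section 2 recalls the GMVE and an equivalent long wave--short wave system. Section 3 collects the forms of the M-CIII equation that we need. The main theorem is stated and proved in Section 4, and Section 5 discusses its scope.

\section{GMVE and M-CI equation}

Let $\delta_1=\delta=\pm1$, $\delta_2=1$ and $\langle f,g\rangle=\sum_j\delta_j\bar f_jg_j$. In slow variables the GMVE for $q=(q_1,q_2)^T$ is
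\begin{equation}\label{gmv}
q_t=i\e q_{xx}+(Bq)_x,\qquad \langle q,q\rangle=1,\qquad B=-i\e\langle q,q_x\rangle .
\end{equation}
The substitution $q_1=A^+$, $q_2=A_3e^{i\chi/\e}$ turns it into the M-CI equation of \cite{MNYM}, so our results apply to that spin system too.

For a real function $B$ and a complex function $\psi$, put $E=\delta|\psi|^2$ and consider
\begin{equation}\label{frame}
\e F_x=FU,\qquad \e F_t=FV,
\end{equation}
where
\[
U=\begin{pmatrix}iB&-\delta\bar\psi\\ \psi&0\end{pmatrix},\qquad
V=\begin{pmatrix}-iE&i\e\delta\bar\psi_x\\ i\e\psi_x&-iE\end{pmatrix}.
\]
The compatibility condition $\e(U_t-V_x)+[V,U]=0$ is
\begin{equation}\label{ls}
\psi_t=i\e\psi_{xx}+B\psi_x,\qquad B_t+2E_x=0 .
\end{equation}
This is a system of Newell's type \cite{N}. The next lemma is an instance of the usual moving frame correspondence \cite{L}.

\begin{lemma}\label{lframe}
Work on a rectangle.

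(i) Let $(\psi,B)$ solve \eqref{ls}. Let $F$ solve \eqref{frame}, with $F^\dagger\operatorname{diag}(\delta,1)F=\operatorname{diag}(1,\delta)$ at one point. Then the first column of $F$ solves \eqref{gmv}.

(ii) Let $\langle q,q\rangle=1$. Put $B=-i\e\langle q,q_x\rangle$, $\psi_0=\e(q_2q_{1x}-q_1q_{2x})$ and $E=\delta|\psi_0|^2$. Define $\beta$ by $\beta_x=B$ everywhere and $\beta_t=-2E$ on a line $x=x_0$, and set
\[
\psi=e^{-i\beta/\e}\psi_0,\qquad q^\perp=e^{i\beta/\e}(\bar q_2,-\delta\bar q_1)^T,\qquad F=(q,q^\perp).
\]
Then $\e F_x=FU$. If $q$ solves \eqref{gmv}, then \eqref{frame} and \eqref{ls} hold.
\end{lemma}

\begin{proof}
(i) The matrices $U,V$ are skew-adjoint for the form $\operatorname{diag}(1,\delta)$, so the normalization holds everywhere. Write $F=(q,q^\perp)$. Then $\e q_x-iBq=\psi q^\perp$, which gives $B=-i\e\langle q,q_x\rangle$. Also
\begin{equation}\label{flux}
i(\psi q^\perp)_x=i\psi_xq^\perp-i\e^{-1}Eq=q_t ,
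\end{equation}
which is \eqref{gmv}.

(ii) The matrix $F$ is normalized as in (i), and $\det F=-e^{i\beta/\e}$. So $\e F^{-1}F_x$ is skew-adjoint, with first column $(iB,\psi)^T$ and trace $iB$. Hence it equals $U$. In the same way, \eqref{gmv} and \eqref{flux} give
\[
\e F^{-1}F_t=V+i(\beta_t+2E)\operatorname{diag}(0,1).
\]
The extra term does not enter the $(1,1)$ entry of the compatibility condition. Therefore $B_t+2E_x=0$, and so $\beta_t+2E=0$.
\end{proof}

\section{M-CIII equation}

Apply the Madelung transformation $q_j=\sqrt{u_j}\,e^{i\phi_j/\e}$ with $v_j=\phi_{jx}$. Then $\sum\delta_ju_j=1$ and $B=\sum\delta_ju_jv_j$, and \eqref{gmv} becomes
\begin{align}
\mathcal U_j:=u_{jt}+2(u_jv_j)_x-Bu_{jx}-2B_xu_j&=0,\label{mad1}\\
\phi_{jt}+v_j^2-Bv_j&=\e^2(\sqrt{u_j})_{xx}/\sqrt{u_j}.\label{mad2}
\end{align}
The M-CIII equation is
\begin{equation}\label{m3}
\mathcal U_j=0,\qquad \mathcal V_j:=v_{jt}+(v_j^2-Bv_j)_x=0,\qquad j=1,2 .
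\end{equation}
Since $\delta\mathcal U_1+\mathcal U_2=0$ identically, it is a system for ${\bf u}=(u_1,v_1,v_2)$. In the variables of the M-CI equation it is the M-CII equation. The last term of the M-CII density equation is printed in \cite{MNYM} without a factor $2\sqrt{u_1}$; the correct form is \eqref{mad1}.

In the limit we write
\[
E=\delta u_1u_2(v_1-v_2)^2,\qquad w=v_1+v_2-B,\qquad c=2w-B .
\]
Then $v_1v_2=wB-E$ and $E=\sum\delta_ju_jv_j^2-B^2$. The second formula gives
\begin{equation}\label{Bid}
B_t+2E_x=\sum_j\delta_j(v_j\mathcal U_j+u_j\mathcal V_j).
\end{equation}
Combining this with the equations for $v_1+v_2$ and $v_1v_2$, we find that \eqref{m3} implies
\begin{equation}\label{m3b}
E_t+cE_x+2Ew_x=0,\qquad w_t+cw_x-wB_x=0,\qquad B_t+2E_x=0 .
\end{equation}
Where $v_1\ne v_2$, the functions $(E,w,B)$ are local coordinates and the two systems are equivalent. The characteristic speeds are the roots of $\sigma(\sigma-c)^2+4Ew$. They are distinct exactly when
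\begin{equation}
\Delta:=Ew\,(c^3+27Ew)\ne0 .
\end{equation}
All three are real if $\Delta<0$, and one is real if $\Delta>0$.

Solving the first equation of the LR of \cite{MNYM} for the spectral parameter gives
\begin{equation}\label{laxf}
\lambda(x,t,p)=\frac{p(p-v_1)(p-v_2)}{p-w}=p^2-Bp-E-\frac{Ew}{p-w}.
\end{equation}
The LR can then be written in the kinetic form familiar from the Benney equations \cite{Za}:
\begin{equation}\label{lax}
\lambda_t+(2p-B)\lambda_x+B_x\,p\,\lambda_p=0 .
\end{equation}
Indeed, let $\mathcal E,\mathcal W,\mathcal B$ be the left sides of \eqref{m3b}. The left side of \eqref{lax} equals
\[
-p\mathcal B-\mathcal E-\frac{w\mathcal E+E\mathcal W}{p-w}-\frac{Ew\mathcal W}{(p-w)^2}.
\]
The critical points of $\lambda$ in $p$ are the points $p=(\sigma+B)/2$, where $\sigma$ is a characteristic speed. They are simple when $\Delta\neq0$.

The linearization \eqref{lin} below shows that a perturbation $e^{ik(x-\sigma t)/\e}$ of a plane wave obeys
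\begin{equation}\label{disp}
\sigma\big((\sigma-c)^2-k^2\big)+4Ew=0 .
\end{equation}
If $\Delta>0$, there are non-real roots for small $k$. If $\Delta<0$, then $-Ew$ has the sign of $c$. At $k=c$ the equation is $\sigma^2(\sigma-2c)=-4Ew$, which again has non-real roots. So every plane wave with $\Delta\ne0$ has perturbations that grow at a rate of order $1/\e$.

\section{Dispersionless limit of GMVE}

\begin{theorem}\label{main}
Let $I$ be an open interval. Let $u_j>0$ and $v_j$ be smooth on $\R\times I$, with $\delta u_1+u_2=1$ and with $B,B_x$ bounded. Let $R\subset\R\times I$ be a compact rectangle on which $\Delta\neq0$.

(a) Suppose that the M-CIII equation holds on $\R\times I$, and let $d\phi_j=v_j\,dx+(Bv_j-v_j^2)\,dt$. For every integer $M\ge3$ and all small $\e>0$, the GMVE has an exact solution $q^\e\in C^M(R)$ such that
\begin{equation}\label{c1}
q_j^\e=a_j^\e e^{i\phi_j/\e},\qquad \|a_j^\e-\sqrt{u_j}\|_{C^M(R)}\le C\e ,
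\end{equation}
\begin{equation}\label{c2}
\big||q_j^\e|^2-u_j\big|+\big|\e\operatorname{Im}(\bar q_j^\e q_{jx}^\e)-u_jv_j\big|\le C\e^2\quad\text{on }R .
\end{equation}
If $\Delta<0$, one can also arrange that $a_j^\e=\sqrt{u_j}+O(\e^M)$ in $C^M$ at any one prescribed time $t_0$ of $R$.

(b) Conversely, suppose that $C^3$ solutions of the GMVE satisfy $|q_j^\e|^2\to u_j$ and $-i\e\bar q_j^\e q_{jx}^\e\to u_jv_j$ uniformly on $R$. Then the M-CIII equation holds on $R$.
\end{theorem}

\begin{proof}[Proof of (b)]
Write $\e q^\e_{jx}/q^\e_j=\rho_j^\e+iv_j^\e$. Then $\rho_j^\e\to0$ and $v_j^\e\to v_j$ uniformly. By \eqref{mad2},
\[
v^\e_{jt}+\big((v_j^\e)^2-B^\e v_j^\e-(\rho_j^\e)^2-\e\rho^\e_{jx}\big)_x=0 .
\]
By Lemma \ref{lframe}, $B^\e_t+2E^\e_x=0$, where $E^\e=\e^2\langle q_x^\e,q_x^\e\rangle-(B^\e)^2$. Passing to the limit in distributions gives $\mathcal V_j=0$ and $B_t+2E_x=0$. Now \eqref{Bid} gives $(v_1-v_2)\mathcal U_1=0$, and $v_1\neq v_2$ on $R$.
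\end{proof}

The rest of this section proves (a). Fix a slightly larger rectangle $R'$ on which $\Delta\ne0$. We extend coefficients from $R'$ to the plane by composing them with a smooth map $(\pi_1(x),\pi_2(t))$ into $R'$. This map is the identity near $R$, and $\pi_1',\pi_2'$ have compact support. We write $D=-i\partial_x$ and $\langle k\rangle=(1+k^2)^{1/2}$, and use the standard semiclassical calculus \cite{Zw}.

\subsection{Rays}

Put
\begin{equation}\label{symb}
S(k)=\begin{pmatrix}c&k^2&4E\\1&c&0\\0&-w&0\end{pmatrix},\qquad
d=\det(\tau+kS(k))=\tau\big((\tau+ck)^2-k^4\big)-4Ewk^3 .
\end{equation}
The eigenvalues of $S(k)$ are the roots of \eqref{disp}. Regard $(k,\tau)$ as dual to $(x,t)$. A \emph{ray} is a maximal integral curve of the Hamiltonian field $H_d$ in the set $\{d=0,\ k\ne0\}$. Time need not be monotone along a ray.

\begin{lemma}\label{lray}
No ray stays over $R$.
\end{lemma}

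\begin{proof}
Introduce $p_{1,2}=\frac12(B-\tau/k\pm k)$. Then $k=p_1-p_2$ and $\tau=\Omega(p_2)-\Omega(p_1)$, where $\Omega(p)=p^2-Bp$. From \eqref{laxf},
\[
d=-4k^2(p_1-w)(p_2-w)f,\qquad f=\lambda(p_1)-\lambda(p_2).
\]
On a ray over $R$ we have $(p_1+p_2-B)(p_1-w)(p_2-w)=-Ew\ne0$. So, up to parametrization, the ray is an integral curve of $H_f$ in $\{f=0\}$. Hamilton's equations for $f$ are
\begin{equation}\label{ray}
\dot t=\theta,\qquad \dot x=\theta\,(2p_i-B)+\lambda_p(p_i),\qquad \dot p_i=\theta B_xp_i-\lambda_x(p_i),
\end{equation}
where
\[
\theta=-\frac{\lambda_p(p_1)-\lambda_p(p_2)}{2(p_1-p_2)} .
\]
The two expressions for $\dot x$ agree. To check \eqref{ray}, note that it gives $\dot t=f_\tau$, $\dot x=f_k$ and $\dot k=-f_x$ directly. It also gives
\[
\dot\tau=\theta kB_t+\big[(2p-B)\lambda_x+B_xp\lambda_p\big]_{p=p_2}^{p=p_1},
\]
which equals $-f_t$ by \eqref{lax}.

The field \eqref{ray} extends smoothly to the diagonal $p_1=p_2$ and is tangent to it. By \eqref{lax} it conserves $\lambda_0=\lambda(p_1)=\lambda(p_2)$. Suppose that a ray stays over $R$. Then $p_1,p_2$ stay bounded and away from $w$, so the orbit is complete and has compact closure. By Birkhoff's recurrence theorem this closure contains a recurrent orbit. We show that $\theta\ne0$ at each point $(x_0,t_0,p_1,p_2)$ of that orbit. Then $t$ is strictly monotone along it, which contradicts recurrence.

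Suppose first that $p_1=p_2$. The quotient $f/k$ vanishes on the closure of the ray, so $\lambda_p(p_1)=0$. Critical points are simple, and hence $\theta=-\lambda_{pp}/2\ne0$.

Now let $p_1\neq p_2$. Let $\Phi_t$ be the Hamiltonian flow of $\Omega$ in the $(x,p)$ plane, started at time $t_0$:
\[
dx/dt=2p-B,\qquad dp/dt=B_xp .
\]
It exists for all $t\in I$ because $B$ and $B_x$ are bounded. It preserves $\{p=w\}$ by \eqref{m3b}, and it conserves $\lambda$ by \eqref{lax}. By \eqref{ray}, the point $(x,t,p_i)$ moves along $\theta$ times this flow plus the Hamiltonian field of $\lambda(\cdot,t,\cdot)$. Since $\Phi_t$ is symplectic, $\Phi_t^{-1}(x,p_i)$ follows the autonomous planar Hamiltonian flow of $\lambda(\cdot,t_0,\cdot)$. Its motion is recurrent. By the Poincar\'e--Bendixson theorem, $(x_0,p_i)$ is an equilibrium of this flow or lies on a closed orbit.

Assume that $\theta=0$, that is, $\lambda_p(p_1)=\lambda_p(p_2)$. The equation $\lambda(x_0,t_0,p)=\lambda_0$ is cubic in $p$, so it cannot have two double roots. Hence the common value of $\lambda_p$ is nonzero. The points $(x_0,p_1)$ and $(x_0,p_2)$ therefore lie on closed orbits, possibly the same one, which cross the line $x=x_0$ there in the same direction. Closed orbits must cross back equally often. This gives four distinct roots of the cubic, which is impossible.
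\end{proof}

\subsection{Long waves}

The next lemma is Calder\'on's estimate \cite{Ca} with a parameter.

\begin{lemma}\label{lcal}
Let $A(x,t,k)$ be a smooth real $3\times3$ matrix with distinct eigenvalues on a compact box, extended in each variable as above. Let $l\in\R$, and let $K_0(t)$ be uniformly bounded operators on $H^l(\R)$. For all small $\e\ge0$ and all $v$ supported in a fixed bounded time interval,
\[
\|v\|_{L^2_tH^l_x}\le C\|v_t+A(x,t,\e D)v_x+K_0v\|_{L^2_tH^l_x}.
\]
\end{lemma}

\begin{proof}
The symbols $A(x,t,\e\xi)$ are bounded in the class $S^0_{1,0}$. Conjugation by $\langle D\rangle^l$ only changes $K_0$, so we take $l=0$. Choose a smooth matrix $T$ that diagonalizes $A$. The operator $T(x,t,\e D)$ is invertible on $L^2$ for small $\e$. Conjugation by it gives a diagonal system, up to bounded terms.

Each diagonal entry has the form $\partial_t+iH+K$, with $H,K$ self-adjoint and of first order. Each eigenvalue is either always real or never real, so $K$ is either zero or uniformly elliptic. Conjugate by $e^{\gamma\varphi}$, where $\varphi=e^{\kappa t}$. We have
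\[
\|(\partial_t+iH+K-\gamma\varphi')v\|^2\ge\|(K-\gamma\varphi')v\|^2+\gamma\kappa(\varphi'v,v)-([\partial_t+iH,K]v,v).
\]
The commutator vanishes if $K=0$. Otherwise, by ellipticity, its contribution at each time is at most
\[
C\big(\|(K-\gamma\varphi')v\|+(1+\gamma\varphi')\|v\|\big)\|v\| .
\]
Take $\kappa$ large and then $\gamma$ large. The term $\gamma\kappa(\varphi'v,v)$ then absorbs the remaining errors and all the bounded terms.
\end{proof}

\subsection{Approximate solution}

Equations \eqref{mad1} and \eqref{mad2} give ${\bf u}_t+\mathcal A({\bf u}){\bf u}_x=\e^2\mathcal Q[{\bf u}]$, where $\mathcal Q$ involves three $x$-derivatives. Put
\[
{\bf u}^a={\bf u}+\sum_{l=1}^L\e^{2l}{\bf u}^{(l)} .
\]
Each ${\bf u}^{(l)}$ must solve the linearized M-CIII equation, with a source determined by the preceding terms.

Apply Lemma \ref{lcal} to the adjoint of this linearized equation, with $\e=0$ and index $-r$. By the Hahn--Banach theorem, a source in $H^r$ has a solution in $L^2_tH^r_x$. The equation supplies the time derivatives, so the solution is in $H^r$. The first source is smooth and each step loses three derivatives. Thus the corrections can be taken in $C^r(R')$, with $r$ as large as we please. If $\Delta<0$, we may instead solve the strictly hyperbolic Cauchy problems with ${\bf u}^{(l)}=0$ at $t=t_0$.

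Define $\phi_j^a$ by $\phi_{jx}^a=v_j^a$, by \eqref{mad2} on a line $x=x_0$, and by $\phi_j^a(x_0,t_0)=\phi_j(x_0,t_0)$. Then $\phi_j^a=\phi_j+O(\e^2)$ on $R$. The function $q_j^a=\sqrt{u_j^a}\,e^{i\phi_j^a/\e}$ satisfies $\langle q^a,q^a\rangle=1$ exactly, and it has all the asymptotic properties claimed in (a).

Call a family \emph{negligible} if it is $O(\e^N)$ in $C^N(R)$, where $N$ can be made as large as required by increasing $L$ and $r$. The residual of $q^a$ in \eqref{gmv} is negligible. Construct $\psi^a,B^a,E^a,F^a$ from $q^a$ as in Lemma \ref{lframe}(ii). That proof uses only differentiation, integration in $x$, and multiplication by $\e^{-1}$ and by the bounded matrices $F^{\pm1}$. So \eqref{frame} and \eqref{ls} hold up to negligible errors. Moreover,
\[
\psi^a=\big(i\sqrt{u_1u_2}\,(v_1-v_2)+O(\e)\big)\,e^{i(\phi_1^a+\phi_2^a-\beta^a)/\e}
\]
does not vanish. Write
\[
h=\e\psi^a_x/\psi^a=iw^a+\e\eta,\qquad c^a=2w^a-B^a,
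\]
with $w^a$ and $\eta$ real. The functions $E^a,w^a,c^a,\eta$ depend smoothly on $\e\ge0$. At $\e=0$ the first three equal $E,w,c$. They have as many bounded derivatives as we need, since only finitely many enter the estimates below.

We seek an exact solution of \eqref{ls} in the form $\psi=\psi^a(1+\zeta)$, $B=B^a+n$. The equations are
\begin{equation}\label{pert}
\begin{aligned}
\zeta_t-i\e\zeta_{xx}+(c^a-2i\e\eta)\zeta_x-\e^{-1}hn&=n\zeta_x+\e^{-1}hn\zeta-r_1(1+\zeta),\\
n_t+4(E^a\operatorname{Re}\zeta)_x&=-2(E^a|\zeta|^2)_x-r_2,
\end{aligned}
\end{equation}
where $r_1,r_2$ are negligible. Denote the right sides by $f_1+if_2$ and $f_3$, and put $\zeta=X+iY$ and $W=\e Y_x$. Differentiating the equation for $Y$ gives
\begin{equation}\label{lin}
\begin{aligned}
X_t+c^aX_x+W_x+2\eta W-\eta n&=f_1,\\
W_t+(c^aW-\e^2X_{xx}-2\e^2\eta X_x-w^an)_x&=\e f_{2x},\\
n_t+4(E^aX)_x&=f_3 .
\end{aligned}
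\end{equation}

\subsection{Linearized GMVE}

Up to sign, the adjoint of the left side of \eqref{lin} is the operator $Py=G$ given by
\begin{align*}
G_1&=y_{1t}+(c^ay_1)_x-\e^2y_{2xxx}+2\e^2(\eta y_{2x})_x+4E^ay_{3x},\\
G_2&=y_{2t}+c^ay_{2x}+y_{1x}-2\eta y_1,\\
G_3&=y_{3t}-w^ay_{2x}+\eta y_1 .
\end{align*}
The semiclassical principal symbol of $-i\e P$ is $\tau+kS(k)$. Let $\|f\|_l=\|\langle\e D\rangle^lf\|_{L^2(\R^2)}$.

\begin{lemma}\label{lest}
Fix an integer $m\ge1$. For all small $\e$ and all real $y$ that are smooth and supported in the interior of $R$,
\begin{equation}\label{est}
\|y_1\|_{-m}+\|y_2\|_{1-m}+\|y_3\|_{-m}\le C\big(\|G_1\|_{-m-1}+\|G_2\|_{-m}+\|G_3\|_{-m}\big),
\end{equation}
with $C$ independent of $\e$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence with $\e\to0$ along which the left side equals $1$ and the bracket on the right tends to $0$.

\emph{Step 1: intermediate wave numbers.} Pass to a subsequence that has a semiclassical measure \cite[Ch.~5]{Zw}. Thus
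\[
(\Op^w(a)y,y)\to\int a\,d\mu\qquad\text{for all }a\in C_c^\infty(T^*\R^2).
\]
The nonnegative measure $\mu$ is supported over $R$. It is the trace of a nonnegative matrix measure, whose entries it dominates.

Multiply $-i\e Py=-i\e G$ by the differential operator whose symbol is the adjugate of $\tau+kS(k)$. On compact subsets of phase space this gives
\[
\Op^w(d)y+\e\Op^w(b)y=o(\e),
\]
where $b$ is a locally bounded matrix symbol. Hence $\mu$ is supported in $\{d=0\}$. Since $d$ is real and scalar, the limit of $\e^{-1}([\Op^w(d),\Op^w(a)]y,y)$ gives
\[
\Big|\int H_da\,d\mu\Big|\le C\int|a|\,d\mu ,
\]
with $C$ uniform for $a$ supported in a fixed compact set. By Gronwall's inequality in flow-box coordinates, the part of $\operatorname{supp}\mu$ in $\{k\ne0\}$ is a union of rays. Lemma \ref{lray} shows that this part is empty.

Let $\chi\in C_c^\infty(\R\setminus\{0\})$. The equation shows that $\e\partial_t\chi(\e D)y$ is bounded in $L^2$, so no mass escapes to $|\tau|=\infty$. Therefore
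\begin{equation}\label{mid}
\chi(\e D)y\to0\quad\text{in }L^2(\R^2).
\end{equation}

\emph{Step 2: small wave numbers.} Since $\Delta\ne0$, the matrix $S(k)$ has distinct eigenvalues for $|k|\le2k_0$, with some $k_0>0$. Let $\chi_0\in C_c^\infty(-k_0,k_0)$ equal $1$ near $0$, and put $v=\chi_0(\e D)y$. Up to $O(\e)$, the commutator $[P,\chi_0(\e D)]$ has a bounded symbol supported in $\operatorname{supp}\chi_0'$. So $Pv\to0$ in $L^2$, by \eqref{mid}.

On the spectrum of $v$, the operator $P$ equals $\partial_t+S(x,t,\e D)\partial_x$ plus a uniformly bounded operator. Lemma \ref{lcal} gives $v\to0$. Together with \eqref{mid}, this shows that the part of $y$ in any bounded range of $k$ tends to $0$. For $|k|\geq k_1$, lowering the index of a norm by one gains a factor $1/k_1$. Consequently
\begin{equation}\label{low}
\|y_1\|_{-m-1}+\|y_2\|_{-m}+\|y_3\|_{-m-1}\to0 .
\end{equation}

\emph{Step 3: large wave numbers.} Put $\Lambda=\langle\e D\rangle^{-m-1}$ and
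\[
(z_1,z_2,z_3)=\Lambda(y_1,\e y_{2x},\e y_{3x}),\qquad z'=(z_1,z_2),\qquad \hat G=\Lambda(G_1,\e G_{2x},\e G_{3x}).
\]
Let $g=e^{\gamma(t-\varsigma x)}$, where $\varsigma$ is the constant sign of $w/E$. Let $\|\cdot\|_g$ be the norm of $L^2(g\,dx\,dt)$. Conjugation by $g^{1/2}$ shifts the argument of the symbol of $\Lambda$ by $\pm i\e\gamma/2$. So for $\e\gamma\le1$ the commutator estimates for $\Lambda$ hold in this norm, with constants independent of $\gamma$. Hence
\begin{align*}
z_{1t}+c^az_{1x}-\e z_{2xx}+4\e^{-1}E^az_3&=R_1,\\
z_{2t}+c^az_{2x}+\e z_{1xx}&=R_2,\\
z_{3t}-w^az_{2x}&=R_3,
\end{align*}
where
\[
\|R_j\|_g\le C_0\big(\|z'\|_g+\|\e z'_x\|_g+\|z_3\|_g+\|\hat G\|_g\big)
\]
and $C_0$ does not depend on $\gamma$.

Put $\alpha=gw^a/E^a$ and $J=\e(z_1z_{2x}-z_2z_{1x})$. Integration by parts gives
\begin{align*}
\frac{d}{dt}\int(\alpha J+4gz_3^2)\,dx
={}&\int\big(-2\alpha_x|\e z'_x|^2+4\gamma gz_3^2\big)\,dx\\
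&+\int\Big((\alpha_t+c^a\alpha_x)J+\frac{\e^2}{2}\alpha_{xxx}|z'|^2-4E^a\alpha_xz_2z_3\Big)dx\\
&+\int\big(\e R_1(2\alpha z_{2x}+\alpha_xz_2)-\e R_2(2\alpha z_{1x}+\alpha_xz_1)+8gR_3z_3\big)dx .
\end{align*}
The singular terms $\mp8gw^az_3z_{2x}$ have cancelled by the choice of $\alpha$. The left side integrates to zero in $t$. For large $\gamma$ we have $-\alpha_x\ge c_0\gamma g$, with $c_0>0$ independent of $\gamma$. Every term in the second line contains an undifferentiated factor $z'$. Fixing $\gamma$ large compared with $C_0$ and using Young's inequality, we obtain
\[
\|\e z'_x\|_g+\|z_3\|_g\le C\big(\|z'\|_g+\|\hat G\|_g\big).
\]
For $f$ supported in $R$, the norms $\|\Lambda f\|_g$ and $\|f\|_{-m-1}$ are equivalent, uniformly in small $\e$. The right side therefore tends to $0$, by \eqref{low}. Using \eqref{low} once more, we see that the left side of \eqref{est} tends to $0$. This is a contradiction.
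\end{proof}

\subsection{Exact solution}

Take $m=2M+4$. Below, $L^2H^l$ is the usual space on $R$, with the Sobolev index referring to $x$. Let $\mathcal X$ be the Banach space of pairs $(\zeta,n)$ with
\[
\zeta\in L^2H^{m+1},\qquad \zeta_t\in L^2H^{m-1},\qquad n,\,n_t\in L^2H^m .
\]
By interpolation, both components are continuous in $t$ with values in $H^m$.

Let $f=(f_1,f_2,f_3)\in L^2H^m$, and extend it to the plane by a fixed bounded extension operator. By \eqref{est} and the Riesz representation theorem, \eqref{lin} has a solution in the interior of $R$ with
\[
\|X\|_{m+1}+\|W\|_m+\|n\|_m\le C\sum_j\|f_j\|_m .
\]
We take the solution of least Hilbert norm, which is linear in $f$. The second equation of \eqref{lin} says that the form
\[
\e^{-1}W\,dx+\big(f_2+\e X_{xx}+2\e\eta X_x-\e^{-1}c^aW+\e^{-1}w^an\big)\,dt
\]
is closed. Let $Y$ be its primitive with mean zero on $R$, and put $\zeta=X+iY$. This defines a right inverse $\mathcal R:L^2H^m\to\mathcal X$ of the left side of \eqref{pert}. Comparing semiclassical and ordinary norms gives $\|\mathcal R\|\le C\e^{-m-2}$.

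The product estimates
\[
\|n\zeta_x\|_{H^m}\le C\|n\|_{H^m}\|\zeta\|_{H^{m+1}},\qquad
\|\zeta\tilde\zeta\|_{H^{m+1}}\le C\big(\|\zeta\|_{H^m}\|\tilde\zeta\|_{H^{m+1}}+\|\zeta\|_{H^{m+1}}\|\tilde\zeta\|_{H^m}\big)
\]
show that the quadratic terms of \eqref{pert} map $\mathcal X\times\mathcal X$ to $L^2H^m$ with norm $O(\e^{-1})$. Let $r_1,r_2=O(\e^N)$ with $N\ge2m+7$. Compose $\mathcal R$ with the right side of \eqref{pert}. For small $\e$ this is a contraction of the ball of radius $\e^{N-m-3}$ in $\mathcal X$. Its fixed point solves \eqref{pert}.

The equations express each time derivative through at most two space derivatives. Hence $(\psi,B)$ is an exact $C^{M+1}$ solution of \eqref{ls} on $R$. It differs from $(\psi^a,B^a)$ in $C^{M+1}$ by a power of $\e$ that is as high as we wish, if $N$ is large.

Finally, solve \eqref{frame} with $F=F^a$ at one point. The matrix $\Gamma=F(F^a)^{-1}$ satisfies
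\[
\e\Gamma_x=\Gamma F^a(U-U^a)(F^a)^{-1},
\]
and a similar equation in $t$ that includes the negligible residual of $F^a$. The matrices $(F^a)^{\pm1}$ are bounded, and each derivative of them costs at most $\e^{-1}$. By Gronwall's inequality, $\Gamma-I=O(\e^{2M+2})$ in $C^M(R)$ if $N$ is large enough.

By Lemma \ref{lframe}(i), $q^\e=\Gamma q^a$ is an exact solution of the GMVE. The differences $(q_j^\e-q_j^a)e^{-i\phi_j/\e}$ are $O(\e^{M+2})$ in $C^M(R)$. So $q^\e$ inherits \eqref{c1}, \eqref{c2} and the statement at $t=t_0$ from $q^a$. This proves Theorem \ref{main}. \qed

\section{Conclusion}

We have shown that the M-CIII equation is both necessary and sufficient for a dispersionless limit of the GMVE, in the sense of Theorem \ref{main}, for both signs of $\delta$. The same holds for the M-CI equation and the corrected M-CII equation. In particular, a smooth periodic solution of the limit equation is realized by exact solutions on any bounded $x$-interval, for as long as it stays smooth with $\Delta\neq0$. In the hyperbolic region it is enough to change the WKB initial data by an arbitrarily high power of $\e$.

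The exact solutions are constructed on compact rectangles, without boundary conditions. We do not claim convergence for the Cauchy problem with unchanged WKB data, and we do not treat the set $\Delta=0$. Lemma \ref{lray} uses the fact that the Lax function has degree three, so the GMVE with more components would need a further argument.

\end{document}
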